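\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[headings]{fullpage}
\usepackage{amssymb}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\bigO}{\mathrm{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\operatorname{val}_p}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cInd}{\operatorname{c-Ind}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\pl}{\operatorname{pl}}
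\newcommand{\dcroc}[1]{[\![ #1 ]\!]}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theoX}{Theorem}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\newtheorem*{theoD}{Theorem D}
\theoremstyle{definition}
\newtheorem*{defiX}{Definition}

\title{A Peter-Weyl theorem for the $p$-adic Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
By a theorem of Fresnel and de Mathan, every continuous function $\Zp \to \Cp$ is the sum of a uniformly convergent series of multiples of finite order characters. We prove the corresponding statement for every compact $p$-adic Lie group, with matrix coefficients of irreducible smooth representations in place of characters, and we give a sharp density condition on the representations that are needed. It follows that functions on a semisimple $p$-adic group, and $p$-adic automorphic forms on definite groups, have convergent supercuspidal expansions. We also determine all the analytic boundaries of the $p$-adic open unit disk.
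\end{abstract}

\subjclass[2020]{11S80; 11F85; 22E35; 22E50; 30G06; 46S10}

\keywords{$p$-adic Fourier transform; Peter-Weyl theorem; $p$-adic Lie group; Iwasawa algebra; supercuspidal representation; analytic boundary}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

\subsection*{The $p$-adic Fourier transform}
Let $G$ be a profinite group, and let $\widehat{G}$ be the set of isomorphism classes of irreducible smooth representations of $G$ over $\Cp$. A \emph{model} of $\rho \in \widehat{G}$ is a homomorphism $G \to \GL_{\dim \rho}(\OO_{\Cp})$ in the class $\rho$. There are usually many inequivalent models. We choose one arbitrarily for each $\rho$, and still call it $\rho$. Matrices and functions are given the sup norm. If $\Sigma \subset \widehat{G}$, let $c^0(\Sigma)$ be the Banach space of families $z = \{z_\rho\}_{\rho \in \Sigma}$, where $z_\rho$ is a square matrix of size $\dim \rho$ over $\Cp$ and $\|z_\rho\| \to 0$.

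\begin{defiX}
The \emph{Fourier transform} is the map $\calF : c^0(\Sigma) \to C^0(G,\Cp)$ defined by
\[ \calF(z)(g) = \sum_{\rho \in \Sigma} \Tr(z_\rho \cdot \rho(g)). \]
\end{defiX}

If $G$ has a $\Cp$-valued Haar measure, harmonic analysis on $G$ resembles the classical theory (see \cite{vRS74}). An infinite $p$-adic Lie group has no such measure. The image of $c^0(\widehat{G})$ is still dense, because it contains the locally constant functions. However, the inversion formula on a finite quotient of $G$ divides by the order of that quotient, so one cannot pass to the limit. This is what makes the following result of Fresnel and de Mathan \cite{FdM74,FdM75,FdM78} surprising.

\begin{theoX}
If $G=\Zp$, then $\calF$ induces an isometry from $c^0(\widehat{G})/\ker \calF$ onto $C^0(G,\Cp)$.
\end{theoX}

Berger \cite{Ber24} extended this theorem to the torsion points of Lubin-Tate groups. He also deduced surjectivity for $\Zp^d$, and applied it to the character variety of \cite{ST01}. This work, like the other recent work on the character variety \cite{AB24,BSS26,Col26}, is about commutative groups. Here we treat all compact $p$-adic Lie groups, by a different method.

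\subsection*{Compact $p$-adic Lie groups}
Let $G$ be a compact $p$-adic Lie group of dimension $d$, and let $\Delta$ be its largest finite normal subgroup. Our main result is theorem \ref{thma}.

\begin{theoA}
For every choice of models, $\calF : c^0(\widehat{G}) \to C^0(G,\Cp)$ is surjective. It is not injective if $d \geq 1$. The induced map $c^0(\widehat{G})/\ker \calF \to C^0(G,\Cp)$ is an isometry if and only if $p$ does not divide $\card \Delta$.
\end{theoA}

There is no condition on $p$ or on the Lie algebra of $G$, and $G$ may have $p$-torsion. In dual terms, if $p \nmid \card \Delta$ and $\mu$ is a bounded $\Cp$-valued measure on $G$, then
\[ \|\mu\| = \sup_{\rho \in \widehat{G}} \, \Bigl\| \int_G \rho(g) \, d\mu(g) \Bigr\|. \]
In particular, congruences between measures can be checked on a single, arbitrarily chosen lattice in each irreducible representation. The condition on $\Delta$ is also the one under which $\Fp\dcroc{G}$ is semiprime, by a theorem of Ardakov and Brown \cite{AB07}. The isometry passes to inverse limits, and so it also holds for $\Gal(\overline{\QQ}/\QQ)$ and its Artin representations (coro \ref{galois}).

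\subsection*{Thick sets of representations}
Since Fourier expansions are not unique, one can ask which representations are really needed. Let $H$ be an open normal uniform subgroup of $G$, and let $H_n = H^{p^n}$. The \emph{level} of $\rho$ is the smallest $n \geq 0$ such that $\rho$ is trivial on $H_n$. The Plancherel measure of $\Sigma \subset \widehat{G}$ in $G/H_n$ is
\[ \pl_n(\Sigma) = \frac{1}{[G:H_n]} \sum_{\rho \in \Sigma \text{ of level} \leq n} (\dim \rho)^2. \]

\begin{defiX}
The set $\Sigma$ is \emph{thick} if $\sum_{n \geq 1} \pl_n(\Sigma)/n = +\infty$.
\end{defiX}

This does not depend on $H$. For $\sigma \in \widehat{\Delta}$, let $\Sigma_\sigma$ be the set of those $\rho \in \Sigma$ that contain $\sigma$. The next result combines theorems \ref{surj} and \ref{muntz}.

\begin{theoB}
\leavevmode
\begin{enumerate}
\item If $\Sigma_\sigma$ is thick for all $\sigma \in \widehat{\Delta}$, then $\calF : c^0(\Sigma) \to C^0(G,\Cp)$ is surjective.
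\item Assume that $d \geq 1$, and let $\Sigma$ consist of all the representations whose level lies in a given set $S$ of positive integers. Then $\calF : c^0(\Sigma) \to C^0(G,\Cp)$ is surjective for every choice of models if and only if $\sum_{n \in S} 1/n = +\infty$.
\end{enumerate}
\end{theoB}

Item (2) has the shape of M\"untz's theorem. For instance, the characters of $\Zp$ of order $p^n$ with $n$ prime are enough to expand every continuous function, and those with $n$ a square are not.

The idea of the proof is as follows. Fourier inversion on $G/H_n$ loses a factor of about $p^{dn}$. We apply it to $\mu^m$ rather than to $\mu$, with $m$ a large multiple of $n$, so that the loss disappears when we take $m$-th roots. We then need to know that $\mu^m$ does not become small on $G/H_n$. For $\mu$ supported on $H$, we show that multiplication by $\mu$ nearly scales norms by $\|\mu\|$ on a subspace of $\Cp[G/H_n]$ of relative codimension $\eps_n$, with $\sum \eps_n < +\infty$. As the harmonic series diverges, $n\eps_n$ takes arbitrarily small values, and this is enough. The argument does not use Fresnel and de Mathan's theorem, and gives a short proof of it.

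\subsection*{Supercuspidal expansions}
Let $\calG$ be the group of points of a nontrivial connected semisimple group over a finite extension of $\Qp$. The complex Plancherel formula for $\calG$ involves all the tempered representations. Over $\Cp$, the supercuspidal ones are enough (theorems \ref{cuspgrp} and \ref{cuspaut}).

\begin{theoC}
In the sums below, $\pi$ runs through the irreducible supercuspidal representations of $\calG$, and the convergence is uniform.
\begin{enumerate}
\item Every continuous $f : \calG \to \Cp$ that tends to $0$ at infinity can be written as $\sum_\pi f_\pi$, where $f_\pi$ is a finite sum of matrix coefficients of $\pi$.
\item Let $\Gamma \subset \calG$ be discrete, cocompact and torsion-free, and let $W \neq 0$ be a finite dimensional continuous representation of $\calG$ over $\Cp$. Every $f \in C^0(\Gamma \backslash \calG,\Cp)$ can be written as $\sum_\pi f_\pi$, where $f_\pi$ lies in the sum of the images of the $\calG$-equivariant maps $W \otimes \pi \to C^0(\Gamma \backslash \calG,\Cp)$.
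\end{enumerate}
\end{theoC}

Take a semisimple group over $\QQ$ that is compact at infinity, and a small enough tame level. Item (2) then says that every $p$-adic automorphic form is the sum of a convergent series of classical forms of any fixed weight, each of which has a single, supercuspidal, local component at $p$. We do not claim that these are eigenforms away from $p$.

The density of the span of such classical forms is due to Emerton and Pa\v{s}k\=unas \cite{EP20} for unitary groups, and to Fintzen and Shin, with an appendix by Beuzart-Plessis, in general \cite{FS21}. Their proofs use the notion of capture of \cite{CDP14}, which asks that a family of representations detect the vanishing of a measure. Convergent expansions require that the family detect its norm.

\subsection*{Analytic boundaries}
For $G=\Zp$, we can describe all the sets of characters that compute the norm. Measures on $\Zp$ are the bounded holomorphic functions on the open unit disk $D$ of $\Cp$. Let $A = \{a_n\}_{n \geq 1} \subset D$ be such that $|a_n| \to 1$. As in \cite{Bou10,Ber24}, we call $A$ an \emph{analytic boundary} if $\sup_A |f| = \sup_D |f|$ for all such functions $f$. If $B \subset A \setminus \{0\}$ and $z \in D$, let $s_B(z)$ be the sum of the $\vp(1-z/b)$, over those $b \in B \setminus \{z\}$ for which $|b|=|z|$.

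\begin{defiX}
The set $B$ is \emph{separated} if $s_B$ is bounded on $B$.
\end{defiX}

\begin{theoD}
The set $A$ is an analytic boundary if and only if it contains a separated subset $B$ such that $\sum_{b \in B} \vp(b) = +\infty$.
\end{theoD}

This is theorem \ref{thmd}. Sufficient conditions of this kind go back to Boussaf (theorem 8 of \cite{Bou10} covers the case where $s_B=0$ on $B$), and are related to the $T$-sequences of \cite{Esc95}. Theorem A of \cite{Ber24} provides another family of analytic boundaries.

The estimates on measures are in \S \ref{normsec}. We deduce theorems A, B and C from them in \S \ref{fousec}. The proof of theorem D, in \S \ref{bdsec}, is independent of the rest.

\section{Norms of measures}
\label{normsec}

This section leads up to theorem \ref{main}, the dual form of item (1) of theorem B.

\subsection{Uniform groups}
\label{unifsub}

We use the following facts from \cite{DDMS}. A finitely generated pro-$p$ group $H$ is uniform if and only if it is torsion-free and powerful, the latter meaning that $H/\overline{H^p}$ is abelian, or $H/\overline{H^4}$ if $p=2$ (theorem 4.5). Every compact $p$-adic Lie group $G$ has an open normal uniform subgroup $H$ (coro 8.34). Let $h_1,\hdots,h_d$ be a minimal set of topological generators of $H$, and let $I_n = \{0,\hdots,p^n-1\}^d$.

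\begin{enumerate}
\item[(U1)] The set $H_n$ of $p^n$-th powers is a subgroup of index $p^{dn}$, topologically generated by the $h_r^{p^n}$, and $[H_m,H_n] \subset H_{m+n}$ (theorem 3.6 and prop 1.16).
\item[(U2)] The map $x \mapsto x^{p^n}$ is injective on $H$, and induces bijections $H/H_k \to H_n/H_{n+k}$ (lemma 4.10).
\item[(U3)] The map $x \mapsto h_1^{x_1} \cdots h_d^{x_d}$ is a homeomorphism $\Zp^d \to H$ (theorem 4.9). By (U1), it gives a bijection $I_n \to H/H_n$.
\item[(U4)] The graded ring of $\Fp\dcroc{H}$ for the powers of the augmentation ideal is the commutative polynomial ring on the classes of the $h_r-1$ (theorem 7.24).
\end{enumerate}

If $H'$ is another open normal uniform subgroup of $G$, then $H'_a \subset H$ for some $a$. The group $H'_{n+a}$ is then contained in $H_n$, with index independent of $n$. Hence thickness does not depend on $H$. If $d \geq 1$, it is also unaffected by removing finitely many representations, since this changes $\pl_n$ by $\bigO(p^{-dn})$.

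A finite normal subgroup of $G$ meets $H$ trivially. It therefore commutes with $H$ and has order at most $[G:H]$. In particular, there is a largest one, which we denote by $\Delta$.

\begin{lemm}
\label{goodh}
If $\Delta=1$, we can choose $H$ so that it contains its centralizer in $G$. In addition, no open subgroup of $G$ has a nontrivial finite normal subgroup.
\end{lemm}

\begin{proof}
Let $H'$ be an open normal uniform subgroup, and let $Z$ be its centralizer. The group $Z \cap H'$ is central and of finite index in $Z$, so $[Z,Z]$ is finite by Schur's theorem. Since it is normal in $G$, it is trivial. The torsion subgroup of $Z$ embeds in $G/H'$, so it is trivial for the same reason. Hence $Z$ is a free $\Zp$-module of finite rank.

The pro-$p$ group $H=H'Z$ is finitely generated and powerful. If $h \in H'$ and $z \in Z$ are such that $(hz)^{p^n}=1$, then $h^{p^n}$ is central in $H'$. So is $h$ by (U2), so that $hz \in Z$ and $hz=1$. Hence $H$ is uniform, and its centralizer lies in $Z \subset H$.

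A finite normal subgroup of an open subgroup of $G$ centralizes some $H_n$, and therefore $H$ by (U2). It then lies in $H$, and is trivial.
\end{proof}

\subsection{Multiplication by a measure}
\label{multsub}

Let $\Lambda(G)$ be the dual of $C^0(G,\Cp)$. It is a Banach algebra for convolution, and contains the group algebra $\Cp[G]$ via the Dirac measures $\delta_g$. The image of $\mu \in \Lambda(G)$ in $\Cp[G/H_n]$ has norm $\|\mu\|_n = \max_g |\mu(gH_n)|$, and $\|\mu\|_n$ increases to $\|\mu\|$.

For $i \in \NN^d$, let $|i|=i_1+\cdots+i_d$ and $b^i = (h_1-1)^{i_1} \cdots (h_d-1)^{i_d}$. By (U3) and Mahler's theorem, each $\mu \in \Lambda(H)$ has a unique weakly convergent expansion $\sum_i \mu_i b^i$ with bounded coefficients, and $\|\mu\| = \sup_i |\mu_i|$. The $b^i$ with $i \in I_n$ form an orthonormal basis of $\Cp[H/H_n]$. The other $b^i$ map to $p \cdot \Zp[H/H_n]$, because $(h_r-1)^{p^n} \equiv h_r^{p^n}-1 \bmod p$. Hence if $\|\mu\| \leq 1$, then
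\begin{equation}
\label{trunc}
\mu \equiv \sum_{i \in I_n} \mu_i b^i \bmod p \quad \text{in $\OO_{\Cp}[H/H_n]$.}
\end{equation}

For $\mu \neq 0$ and $t>0$, let $V(\mu,t) = \min_i (\vp(\mu_i) + t|i|)$, and let $\ell(\mu,t)$ be the first index, in the lexicographic order, at which the minimum is reached. As $t \to 0$, $V(\mu,t)$ decreases to $-\log_p \|\mu\|$. The $V(\cdot,t)$ correspond to the norms of \S 4 of \cite{ST03}, and the next lemma is the form of their multiplicativity that we need.

\begin{lemm}
\label{lead}
Let $\mu,\nu \in \Lambda(H)$ be nonzero, of norm $\leq 1$, and such that $V(\mu,t)+V(\nu,t)<1$. If $i=\ell(\mu,t)$ and $j=\ell(\nu,t)$, then $\vp((\mu\nu)_{i+j}) = \vp(\mu_i\nu_j) \leq V(\mu,t)+V(\nu,t)$.
\end{lemm}

\begin{proof}
Let $c_{i',j'} \in \Zp$ be the coefficient of $b^{i+j}$ in $b^{i'}b^{j'}$. These are the Mahler coefficients of a continuous function on $H \times H$, so they tend to $0$, and $(\mu\nu)_{i+j} = \sum \mu_{i'}\nu_{j'}c_{i',j'}$. By (U4), $c_{i,j}$ is a unit, and $p$ divides $c_{i',j'}$ unless $|i'|+|j'| < |i|+|j|$ or $i'+j'=i+j$. The terms for which $p$ divides $c_{i',j'}$ have valuation $\geq 1 > \vp(\mu_i\nu_j)$. For the others, we use
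\[ \vp(\mu_{i'}\nu_{j'}) + t(|i'|+|j'|) \geq \vp(\mu_i\nu_j) + t(|i|+|j|). \]
If $|i'|+|j'| < |i|+|j|$, this gives $\vp(\mu_{i'}\nu_{j'}) > \vp(\mu_i\nu_j)$. If $i'+j'=i+j$ and $i' \neq i$, then $i'$ comes before $i$ or $j'$ comes before $j$. The displayed inequality is then strict, and we reach the same conclusion.
\end{proof}

\begin{coro}
\label{multnorm}
If $\mu,\nu \in \Lambda(H)$, then $\|\mu\nu\| = \|\mu\| \cdot \|\nu\|$.
\end{coro}

\begin{proof}
Scale $\mu$ and $\nu$ so that their norms are between $p^{-1/3}$ and $1$, and let $t \to 0$.
\end{proof}

The next prop is the key estimate. It plays the role that Harris' bound on the growth of coinvariants \cite{Har79} plays for Iwasawa algebras over $\Zp$.

\begin{prop}
\label{codim}
Take $\mu \in \Lambda(H)$ and $0<c<1$. There are subspaces $W_n \subset \Cp[H/H_n]$, of codimension $\eps_n \cdot p^{dn}$, such that
\begin{enumerate}
\item $\|\mu w\| \geq c \cdot \|\mu\| \cdot \|w\|$ for all $w \in W_n$;
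\item $\sum_{n \geq 1} \eps_n < +\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\eta>0$ such that $(d+1)\eta<1$ and $p^{-(d+1)\eta} \geq c$. We may assume that $p^{-\eta} < \|\mu\| \leq 1$. Let $t_n = \eta/p^n$ and $i(n) = \ell(\mu,t_n)$. For the finitely many $n$ such that $V(\mu,t_n) \geq \eta$, let $W_n=0$. For the other $n$, let $W_n$ be the span of the $b^j$ with $i(n)+j \in I_n$.

Take $w = \sum w_j b^j \in W_n$ of norm $1$, and let $\nu \in \Lambda(H)$ be given by the same finite sum. We have $V(\nu,t_n) \leq t_n \cdot dp^n = d\eta$, and the index $k = i(n)+\ell(\nu,t_n)$ belongs to $I_n$. By lemma \ref{lead}, $\vp((\mu\nu)_k) < (d+1)\eta < 1$. By \eqref{trunc}, $\|\mu w\| > p^{-(d+1)\eta} \geq c \cdot \|\mu\|$, which is (1).

For $n$ large, we have $\eps_n \leq |i(n)|/p^n$. Since $V(\mu,t_{n+1}) \leq \vp(\mu_{i(n)}) + t_{n+1}|i(n)|$, we get
\[ V(\mu,t_n) - V(\mu,t_{n+1}) \geq (t_n-t_{n+1}) \cdot |i(n)| \geq \eta (1-1/p) \cdot \eps_n. \]
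The $V(\mu,t_n)$ are all $\geq 0$, so summing over $n$ gives (2).
\end{proof}

\subsection{Groups with no finite normal subgroup}
\label{primesub}

We assume in this {\S} that $\Delta=1$, and we choose $H$ as in lemma \ref{goodh}. In view of \S \ref{finsub}, we allow a twist. Let $\alpha$ be a locally constant $2$-cocycle on $G$, whose values are roots of unity, with $\alpha(1,g)=\alpha(g,1)=1$. Let $\Lambda^\alpha(G)$ be the Banach space $\Lambda(G)$ with the product
\[ (\mu\nu)(f) = \iint \alpha(g,h) f(gh) \, d\mu(g) \, d\nu(h). \]
For $n$ large, $\alpha$ factors through $G/H_n$, and $\Lambda^\alpha(G)$ surjects onto the twisted group algebra $A_n$ of $G/H_n$, which is semisimple. We only consider such $n$.

Let $\Sigma$ be a set of pairwise nonisomorphic simple $\Lambda^\alpha(G)$-modules, each of which factors through some $A_n$. The blocks of $A_n$ that correspond to elements of $\Sigma$ form a two-sided ideal $A_n(\Sigma)$. We let $\pl_n(\Sigma) = \dim A_n(\Sigma)/\dim A_n$, and define thickness as before. Give each $\rho \in \Sigma$ an ultrametric norm for which the $\delta_g$ act by isometries, and let
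\[ \|\mu\|_\Sigma = \sup_{\rho \in \Sigma} \|\rho(\mu)\|, \]
using the operator norms. This seminorm is submultiplicative, and $\|\mu\|_\Sigma \leq \|\mu\|$.

The prime-to-$p$ part of $\alpha$ is a coboundary on the $p$-group $H/H_n$. After multiplying the $\delta_g$ by roots of unity, in a locally constant way, we can therefore assume that $|\alpha-1| \leq c_0$ on $H \times H$, for some $c_0<1$. If $\mu$ and $\nu$ are supported on $H$, their twisted and untwisted products then differ by at most $c_0 \cdot \|\mu\| \cdot \|\nu\|$. Hence coro \ref{multnorm}, and prop \ref{codim} for $c>c_0$, also hold for the twisted product.

\begin{prop}
\label{power}
If $\Sigma$ is thick and $\mu$ is supported on $H$, then $\|\mu\|_\Sigma = \|\mu\|$.
\end{prop}

\begin{proof}
Take $c_0<c<1$, let $W_n$ and $\eps_n$ be given by prop \ref{codim}, and let $W'_n = \oplus_g W_n \delta_g$, where $g$ runs through representatives of $G/H$. The space $W'_n$ has codimension $\eps_n \cdot \dim A_n$ in $A_n$, and $\|\mu w\| \geq c \cdot \|\mu\| \cdot \|w\|$ for $w \in W'_n$.

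Fix an integer $k \geq 1$. Since $\sum \eps_n$ converges and $\sum \pl_n(\Sigma)/n$ diverges, there is an $n \geq 1$ such that $kn \cdot \eps_n < \pl_n(\Sigma)$. Let $m=kn$. The set of $w \in A_n$ such that $w, \mu w, \hdots, \mu^{m-1}w$ all belong to $W'_n$ is a subspace of codimension at most $m \eps_n \cdot \dim A_n < \dim A_n(\Sigma)$. It therefore contains some $w \in A_n(\Sigma)$ of norm $1$. The element $y=\mu^m w$ is in $A_n(\Sigma)$, and $\|y\| \geq c^m \|\mu\|^m$.

On the other hand, the trace of $\delta_g$ on $A_n$ is zero unless $g \in H_n$, so that the coefficient of $\delta_g$ in $y$ is
\[ \frac{1}{[G:H_n]} \sum_\rho \dim \rho \cdot \Tr \rho(y\delta_g^{-1}), \]
where $\rho$ runs through the simple $A_n$-modules. Only the $\rho \in \Sigma$ contribute, and for those we have $|\Tr \rho(y\delta_g^{-1})| \leq \|\rho(y)\| \leq \|\mu\|_\Sigma^m$. Hence
\[ c^m \|\mu\|^m \leq \|y\| \leq [G:H] \cdot p^{dn} \cdot \|\mu\|_\Sigma^m, \]
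so that $c \cdot \|\mu\| \leq ([G:H] \cdot p^d)^{1/k} \cdot \|\mu\|_\Sigma$. Now let $k \to +\infty$ and $c \to 1$.
\end{proof}

To pass from $H$ to $G$, we use a minimal support argument, as is customary for crossed products (see \cite{Pas89}).

\begin{theo}
\label{prime}
If $\Delta=1$ and $\Sigma$ is thick, then $\|\mu\|_\Sigma = \|\mu\|$ for all $\mu \in \Lambda^\alpha(G)$.
\end{theo}

\begin{proof}
The kernels of the conjugation actions of $G$ on the $H/H_k$ are closed, and they decrease to the centralizer of $H$, which is contained in $H$. By compactness, there is a $k$ for which this kernel $N$ is contained in $H$. By (U2), $N$ is also the kernel of the action on $H_n/H_{n+k}$, for all $n$. We write each measure as $\mu = \sum_{s \in G/N} \mu^s$, where the component $\mu^s$ is supported on the coset $s$. We have $\|\mu\| = \max_s \|\mu^s\|$.

Suppose that $\|\mu\|_\Sigma < \|\mu\|$ for some $\mu$, and choose such a $\mu$ with as few nonzero components as possible. Removing a component of norm $<\|\mu\|$ preserves the inequality, so all the nonzero components have norm $\|\mu\|$. After multiplying $\mu$ by some $\delta_g$, we can assume that the component $a=\mu^1$ on $N$ is nonzero. By prop \ref{power}, there is another nonzero component $a'=\mu^s$. Let $R = \|\mu\| \cdot \|\mu\|_\Sigma$. By coro \ref{multnorm}, $\|aa'\| = \|\mu\|^2 > R$.

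For $x \in N$, let $\nu = a\delta_x\mu - \mu\delta_x a$. We have $\nu^t = a\delta_x\mu^t - \mu^t\delta_x a$ for all $t \in G/N$, so $\nu^1=0$ and $\nu$ has fewer nonzero components than $\mu$. Hence $\|\nu\| = \|\nu\|_\Sigma \leq R$, and in particular
\begin{equation}
\label{commut}
\|a\delta_x a' - a'\delta_x a\| \leq R \quad \text{for all $x \in N$.}
\end{equation}

Take $n \geq k$ such that $\alpha$ factors through $G/H_n$, and take $g \in s$. Since $g \notin N$, there is an $x \in H_n \subset N$ such that $x$ and $x'=gxg^{-1}$ are distinct in $H_n/H_{n+k}$. In $A_{n+k}$ we have $a\delta_x = \delta_x a$ and $a'\delta_x = \delta_{x'}a'$, so that
\[ (\delta_x-\delta_{x'}) aa' = (a\delta_x a' - a'\delta_x a) - \delta_{x'}(aa'-a'a). \]
Let $y=x^{-1}x'$. By \eqref{commut} for $x$ and for $1$, we have $\|(1-\delta_y)aa'\|_{n+k} \leq R$. Hence the values of $aa'$ on the elements of an orbit of $y$ in $G/H_{n+k}$ differ from each other by at most $R$. Each coset of $H_n$ is a union of such orbits, whose cardinality is divisible by $p$. This implies that $\|aa'\|_n \leq \max(R, \|aa'\|/p)$. Letting $n \to +\infty$ contradicts $\|aa'\|>R$.
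\end{proof}

\subsection{The general case}
\label{finsub}

Now $G$ is any compact $p$-adic Lie group, and there is no twist. For $\Sigma \subset \widehat{G}$, we define $\|\cdot\|_\Sigma$ on $\Lambda(G)$ using the chosen models.

\begin{theo}
\label{main}
There is a constant $C$, depending only on $G$, with the following property. If $\Sigma_\sigma$ is thick for all $\sigma \in \widehat{\Delta}$, then $\|\mu\| \leq C \cdot \|\mu\|_\Sigma$ for all $\mu \in \Lambda(G)$.

If $p \nmid \card \Delta$, we can take $C=1$.
\end{theo}

\begin{proof}
Let $E=\OO_{\Cp}[\Delta]$ if $p \nmid \card \Delta$, and $E=\Cp[\Delta]$ otherwise. In both cases $E$ is a product of matrix algebras, over $\OO_{\Cp}$ or over $\Cp$. Write $1=e_1+\cdots+e_r$, where the $e_i$ are orthogonal primitive idempotents of $E$. Two primitive idempotents of the same factor are conjugate under $E^\times$. Hence for $g \in G$, the space $e_i \Cp[\Delta g] e_j$ is either zero, or the line spanned by $e_i w$ for some $w \in E^\times g$ such that $we_jw^{-1}=e_i$. If $p \nmid \card \Delta$, then $e_i$, $w$ and $w^{-1}$ have norm $1$.

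We have $\mu = \sum_{i,j} e_i\mu e_j$. Since $\Lambda(G) = \sum_g \Lambda(H) \cdot \Cp[\Delta g]$ and $H$ commutes with $\Delta$, the space $e_i\Lambda(G)e_j$ is zero unless there is a $w$ as above. In that case, we fix one, and $e_i\mu e_j w^{-1} \in e_i\Lambda(G)e_i$. It is therefore enough to prove the theorem for $\mu \in e\Lambda(G)e$, where $e$ is one of the $e_i$.

Let $\sigma \in \widehat{\Delta}$ correspond to $e$, and let $Q \subset G/\Delta$ be the stabilizer of $\sigma$. The group $Q$ contains $H$, and by lemma \ref{goodh} applied to $G/\Delta$, it has no nontrivial finite normal subgroup. If $q$ is a coset of $\Delta$, then $L_q = e\Cp[q]e$ is a line if $q \in Q$ and is zero otherwise. We have $L_qL_{q'}=L_{qq'}$ for $q,q' \in Q$. Choose generators $u_q$ of these lines, with $u_1=e$ and $u_{hq}=hu_q$ for $h \in H$. Since $u_qh = (qhq^{-1})u_q$, we have $u_qu_{q'} = \alpha(q,q')u_{qq'}$ for a $2$-cocycle $\alpha$ on the finite group $Q/H$. After rescaling the $u_q$, its values are roots of unity.

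We have $e\Lambda(G)e = \oplus_{q \in Q/H} \Lambda(H)u_q$. The summands have disjoint supports, and $\|\lambda u_q\| = \|\lambda\| \cdot \|u_q\|$ for $\lambda \in \Lambda(H)$. The formula $\lambda\delta_q \mapsto \lambda u_q$ therefore defines an algebra isomorphism $\Phi : \Lambda^\alpha(Q) \to e\Lambda(G)e$, of norm $M=\max_q \|u_q\|$. If $p \nmid \card \Delta$, then $u_q$ is a multiple of $ew=we$, where $w$ and $w^{-1}$ have norm $1$. The map $q \mapsto \|u_q\|$ is then a homomorphism from $Q/H$ to the positive reals, so that $M=1$.

Let $V_\rho$ be the space of $\rho \in \Sigma_\sigma$. The $eV_\rho$ are simple and pairwise nonisomorphic $\Lambda^\alpha(Q)$-modules, and $eV_\rho$ factors through $Q/H_n$ if $\rho$ has level $\leq n$. The dimension of $eV_\rho$ is the multiplicity of $\sigma$ in $\rho$, which is at least $\dim \rho / \card \Delta$ by Clifford's theorem. Hence the $eV_\rho$ form a thick set. Give $eV_\rho$ the invariant norm $\|v\|' = \max_{q \in Q} \|\rho(u_q)v\|$, which satisfies $\|v\| \leq \|v\|' \leq M\|v\|$. By theorem \ref{prime}, we have $\|\lambda\| \leq M \cdot \|\Phi(\lambda)\|_\Sigma$ for all $\lambda \in \Lambda^\alpha(Q)$. Hence $\|\mu\| \leq M^2 \cdot \|\mu\|_\Sigma$ for all $\mu \in e\Lambda(G)e$.
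\end{proof}

\section{Applications to Fourier expansions}
\label{fousec}

We now turn theorem \ref{main} into statements about continuous functions.

\subsection{Surjectivity of the Fourier transform}
\label{surjsub}

In the next prop, $G$ is any second countable profinite group. We use the Hahn-Banach theorem for spaces of countable type (theorem 3.16 of \cite{vR78}): if $f \neq 0$ is an element of such a Banach space and $\eps>0$, there is a linear form $\mu$ of norm $\leq (1+\eps)/\|f\|$ such that $\mu(f)=1$.

\begin{prop}
\label{dual}
If $\|\mu\| \leq C \cdot \|\mu\|_\Sigma$ for all $\mu \in \Lambda(G)$, then every $f \in C^0(G,\Cp)$ of norm $<1/C$ is the Fourier transform of some $z \in c^0(\Sigma)$ of norm $\leq 1$.

The map $c^0(\Sigma)/\ker \calF \to C^0(G,\Cp)$ is a surjective isometry if and only if $\|\cdot\|_\Sigma = \|\cdot\|$.
\end{prop}

\begin{proof}
We have $\mu(\calF(z)) = \sum_\rho \Tr(z_\rho \cdot \rho(\mu))$, so that $\|\mu \circ \calF\| = \|\mu\|_\Sigma$. Let $B$ be the image of the closed unit ball of $c^0(\Sigma)$, and let $B'$ be the set of functions of norm $<1/C$. The $\OO_{\Cp}$-module $B+pB'$ is open and bounded, so its gauge is a norm equivalent to the sup norm. Suppose that $f \in B'$ is not in $B+pB'$. The gauge of $f$ is then $\geq 1$, so there is a measure $\mu$ such that $\mu(f)=1$ and $|\mu| \leq 1+\eps$ on $B$. We get
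\[ 1 \leq \|\mu\| \cdot \|f\| \leq C \cdot \|\mu\|_\Sigma \cdot \|f\| \leq C(1+\eps) \cdot \|f\|, \]
which is false for $\eps$ small. Hence $B' \subset B+pB'$. Since $c^0(\Sigma)$ is complete, iterating gives $B' \subset B$. In the last assertion, one direction is the case $C=1$ (the value group of $\Cp$ is dense), and the other follows from $\|\mu \circ \calF\| = \|\mu\|_\Sigma$.
\end{proof}

We return to a compact $p$-adic Lie group $G$, and let $C$ be as in theorem \ref{main}.

\begin{theo}
\label{surj}
If $\Sigma_\sigma$ is thick for all $\sigma \in \widehat{\Delta}$, and $C'>C$, then every $f \in C^0(G,\Cp)$ is of the form $\calF(z)$ with $z \in c^0(\Sigma)$ and $\|z\| \leq C' \cdot \|f\|$.
\end{theo}

\begin{proof}
Combine theorem \ref{main} and prop \ref{dual}, and rescale $f$.
\end{proof}

The following lemma is how we check thickness.

\begin{lemm}
\label{thick}
Take $n \geq r \geq 0$, and let $\theta$ be a one-dimensional character of $H_{n-r}/H_n$. If $\Sigma$ contains every $\rho \in \widehat{G}$ in which $\theta$ occurs, then $\pl_n(\Sigma_\sigma) \geq 1/(p^{dr} \card \Delta)$ for all $\sigma \in \widehat{\Delta}$.
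\end{lemm}

\begin{proof}
The group $\Delta \times H_{n-r}/H_n$ acts freely on $G/H_n$. The $\sigma \otimes \theta$-isotypic part of $\Cp[G/H_n]$ hence has relative dimension $(\dim \sigma)^2/(p^{dr} \card \Delta)$, and it lies in the sum of the blocks of $\Sigma_\sigma$.
\end{proof}

This gives theorem A.

\begin{theo}
\label{thma}
The map $\calF : c^0(\widehat{G}) \to C^0(G,\Cp)$ is surjective, and is not injective if $d \geq 1$. It induces an isometry on $c^0(\widehat{G})/\ker \calF$ if and only if $p \nmid \card \Delta$.
\end{theo}

\begin{proof}
By lemma \ref{thick} with $r=0$, each $\widehat{G}_\sigma$ is thick. Theorem \ref{main} and prop \ref{dual} then give the surjectivity, and the isometry if $p \nmid \card \Delta$. If $d \geq 1$, we can remove the trivial representation without losing thickness, so the constant function $1$ has a second expansion. Finally, the measure $\sum_{x \in \Delta} \delta_x$ has norm $1$, and acts on each $\rho \in \widehat{G}$ by the scalar $0$ or $\card \Delta$. Hence there is no isometry if $p$ divides $\card \Delta$.
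\end{proof}

\begin{coro}
\label{galois}
If $K$ is a finite extension of $\QQ$ or of $\Qp$, and $G=\Gal(\overline{K}/K)$, then $\calF$ induces an isometry from $c^0(\widehat{G})/\ker \calF$ onto $C^0(G,\Cp)$.
\end{coro}

\begin{proof}
Let $L$ be a finite Galois extension of $\QQ$ (or of $\Qp$) that contains $K(\sqrt{-1})$. Let $L_\infty$ be the compositum of the $\Zp$-extensions of $L$, and let $X=\Gal(L_\infty/L)$, a free $\Zp$-module of finite rank. In the local case, $X[1/p]$ contains the regular representation of $\Gal(L/\Qp)$, by class field theory. In the global case, let $c$ be a complex conjugation. Then $X[1/p]$ is the quotient of $L \otimes \Qp = \Ind_{\langle c \rangle} 1 \oplus \Ind_{\langle c \rangle} \operatorname{sgn}$ by the image of $\OO_L^\times \otimes \Qp$, and $\OO_L^\times \otimes \Qp$ embeds in $\Ind_{\langle c \rangle} 1$. Hence $X[1/p]$ contains a copy of $\Ind_{\langle c \rangle} \operatorname{sgn}$.

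In both cases, $\Gal(L/K)$ acts faithfully on $X$. A finite normal subgroup of $\Gal(L_\infty/K)$ commutes with $X$, hence lies in $X$ and is trivial. The norm of a measure on $G$ is the sup of the norms of its images on the groups $\Gal(L_\infty/K)$. Theorem \ref{main} for these groups therefore gives $\|\cdot\|_{\widehat{G}} = \|\cdot\|$, and we apply prop \ref{dual}.
\end{proof}

\subsection{A M\"untz theorem}
\label{muntzsub}

We now show that the harmonic series in the definition of thickness cannot be avoided. The polynomials in the next lemma are of the kind used by Fresnel and de Mathan; compare with lemma 1.3.6 of \cite{Ber24}.

\begin{lemm}
\label{smallpol}
For $m \geq 3$, there is a polynomial $P_m \in \Cp[X]$, of Gauss norm $p^{\bigO(1/m)}$, such that $P_m(1)=1$ and $|P_m| \leq 1/p$ on the primitive $p^m$-th roots of unity.
\end{lemm}

\begin{proof}
Let $\zeta$ be such a root, let $e=p^{m-1}(p-1)$, and let $J = \lceil 2p^m/(m-1) \rceil$. Let $P_m$ be the product of the $(X-\zeta^j)/(1-\zeta^j)$, over the $1 \leq j \leq J$ that are prime to $p$. Its Gauss norm is between $1$ and $p^{J/e}$, and $J/e = \bigO(1/m)$.

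Take $a$ prime to $p$. The valuation of $(\zeta^a-\zeta^j)/(1-\zeta^j)$ is at least the sum of the $(p^i-p^{i-1})/e$, over the $1 \leq i \leq m-1$ such that $j \equiv a \bmod p^i$. For a given $i$, there are at least $J/p^i-1$ such $j$. Hence
\[ \vp(P_m(\zeta^a)) \geq \sum_{i=1}^{m-1} \Bigl( \frac{J}{p^i}-1 \Bigr) \frac{p^i-p^{i-1}}{e} \geq \frac{(m-1)J}{p^m} - 1 \geq 1. \qedhere \]
\end{proof}

\begin{theo}
\label{muntz}
Assume that $d \geq 1$. Let $S$ be a set of positive integers, and let $\Sigma$ be the set of $\rho \in \widehat{G}$ whose level is in $S$.
\begin{enumerate}
\item If $\sum_{n \in S} 1/n = +\infty$, then $\calF(c^0(\Sigma)) = C^0(G,\Cp)$ for every choice of models.
\item If $\sum_{n \in S} 1/n < +\infty$, then there is a choice of models for which $1 \notin \calF(c^0(\Sigma))$.
\end{enumerate}
\end{theo}

\begin{proof}
For (1), apply lemma \ref{thick} to a nontrivial character of $H_{n-1}/H_n$ for each $n \in S$, and then use theorem \ref{surj}.

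We prove (2). For $n \geq 6$, let $m=\lfloor n/2 \rfloor$ and $k=n-m$, so that $H_k/H_n$ is abelian. If $\rho$ has level $n$, then $V_\rho$ is the direct sum of eigenspaces $V_\theta$ for $H_k$, which are permuted by $G$. If $L$ is a free $G$-stable lattice, then so is $\oplus_\theta (L \cap V_\theta)$. We can therefore choose a model of $\rho$ in which $H_k$ acts diagonally. Let
\[ \mu_n = P_m(h_1^{p^k}) \cdots P_m(h_d^{p^k}) \in \Cp[H]. \]
This measure has total mass $1$, and the product of the norms of its $d$ factors is at most $p^{c/n}$, for some $c$ independent of $n$. Since $\rho$ is irreducible of level $n$, none of the characters $\theta$ is trivial on $H_{n-1}$. For each of them, some $\theta(h_r^{p^k})$ hence has order exactly $p^m$. This implies that $\|\rho(\mu_n)\| \leq p^{c/n-1}$.

Choose $n_1 \geq 6$ such that $\sum_{n \in S, n>n_1} c/n \leq 1/2$. Let $\lambda_N$ be the product of the $\mu_n$ for $n \in S$ and $n_1<n \leq N$. We have $\|\lambda_N\| \leq p^{1/2}$, and $\|\rho(\lambda_N)\| \leq p^{-1/2}$ if $\rho \in \Sigma$ has level $n_1 < n \leq N$. Let $\nu$ be the sum of the $\delta_g$ over representatives of $G/H_{n_1}$, so that $\rho(\nu)=0$ if $\rho \in \Sigma$ has level $\leq n_1$. If $1=\calF(z)$, then integrating against $\nu\lambda_N^j$ gives
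\[ \bigl| [G:H_{n_1}] \bigr| \leq \max \Bigl( p^{-j/2} \cdot \|z\|, \ p^{j/2} \cdot \sup_{\rho \text{ of level} > N} \|z_\rho\| \Bigr). \]
We get a contradiction by letting $N \to +\infty$, and then $j \to +\infty$.
\end{proof}

\subsection{Supercuspidal representations}
\label{cuspsub}

Let $\calG$ be as in theorem C. By restriction of scalars, we can assume that the base field is $\Qp$. We need a thick family of representations of a compact open subgroup that induce irreducibly to $\calG$. We get it from regular elliptic elements of the Lie algebra $\frg$, by a standard construction (compare with \cite{How77}, \cite{Beu16} and appendix D of \cite{FS21}). We write $gY$ for the adjoint action.

By theorem 6.21 of \cite{PR94}, there is a maximal torus whose group of points $T$ is compact. Let $\frt$ be its Lie algebra, and let $G$ be a compact open subgroup of $\calG$ that contains $T$. Take a $G$-stable lattice in $\frg$, and let $\calL$ be its product by a large power of $p$. The group $H=\exp(\calL)$ is then an open normal uniform subgroup of $G$, and $\exp$ induces isomorphisms $p^m\calL/p^n\calL \to H_m/H_n$ for $m \leq n \leq 2m$. Let $\calL^*$ be the dual of $\calL$ for the Killing form $\langle \cdot,\cdot \rangle$.

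Choose a regular element $\xi \in \frt \cap \calL^*$. The discriminant $\disc$ is an invariant polynomial on $\frg$, homogeneous of positive degree, that does not vanish at $\xi$. Let $U_0$ be an open neighborhood of $\xi$ in $\frt$ on which $|\disc|$ is constant, and which is disjoint from its images by the nontrivial elements of $N_{\calG}(\frt)/T$. The map $G \times U_0 \to \frg$ is a submersion, so its image $U$ contains $\xi+p^r\calL^*$ for some $r \geq 1$. Fix an embedding $\psi : \Qp/\Zp \to \Cp^\times$. For $n \geq 2r$, the formula
\[ \theta_n(\exp Y) = \psi(p^{-n} \langle \xi,Y \rangle) \]
defines a character of $H_{n-r}/H_n$. Let $\Sigma$ be the set of $\rho \in \widehat{G}$ in which some $\theta_n$ occurs. By lemma \ref{thick}, each $\Sigma_\sigma$ is thick.

\begin{prop}
\label{cind}
The representations $\pi_\rho = \cInd_G^{\calG} \rho$, for $\rho \in \Sigma$, are irreducible, supercuspidal and pairwise nonisomorphic.
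\end{prop}

\begin{proof}
Suppose that $g \in \calG$ intertwines $\rho \supset \theta_n$ and $\rho' \supset \theta_{n'}$. We show that $g \in G$. The restriction of $\rho$ to $H_{n-r}$ is a sum of $G$-conjugates of $\theta_n$, and likewise for $\rho'$. After changing $g$ within $GgG$, we therefore have $\theta_n(x) = \theta_{n'}(g^{-1}xg)$ for all $x \in H_{n-r} \cap gH_{n'-r}g^{-1}$. This implies that
\[ p^{-n}\xi - p^{-n'}g\xi \in (p^{n-r}\calL \cap p^{n'-r}g\calL)^* = p^{r-n}\calL^* + p^{r-n'}g\calL^*, \]
so that $p^{-n}U$ meets $p^{-n'}gU$. Looking at $|\disc|$ gives $n=n'$. Hence some $g' \in GgG$ sends an element of $U_0$ to an element of $U_0$. Both are regular, so $g'$ normalizes $\frt$, and $g' \in T$ by the choice of $U_0$. Hence $g \in G$.

By Mackey's formula, the $\pi_\rho$ are pairwise nonisomorphic. In addition, the compact induction of an irreducible representation of $G$ that is intertwined only by $G$ is irreducible and supercuspidal (theorem 11.4 of \cite{BH06}, whose proof applies to $\calG$).
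\end{proof}

The next two results make up theorem C.

\begin{theo}
\label{cuspgrp}
If $f : \calG \to \Cp$ is continuous and tends to $0$ at infinity, then $f = \sum_{\rho \in \Sigma} f_\rho$, where $f_\rho$ is a finite sum of matrix coefficients of $\pi_\rho$ and $\|f_\rho\| \to 0$.
\end{theo}

\begin{proof}
Write $\calG = \sqcup_i g_iG$ and $\Sigma = \{\rho_1,\rho_2,\hdots\}$, and let $f_i(x)=f(g_ix)$ for $x \in G$. By theorem \ref{surj} applied to $\{\rho_j\}_{j \geq i}$, we have $f_i = \sum_{j \geq i} f_{i,j}$, where $f_{i,j}$ is a sum of matrix coefficients of $\rho_j$, with $\|f_{i,j}\| \leq 2C \cdot \|f_i\|$ and $f_{i,j} \to 0$ as $j \to +\infty$. Let $f_{\rho_j}$ be equal to $f_{i,j}(g_i^{-1} \cdot)$ on $g_iG$ for $i \leq j$, and to $0$ elsewhere. Since $\|f_i\| \to 0$, we have $\|f_{\rho_j}\| \to 0$ and $f=\sum_j f_{\rho_j}$. Finally, the extension by zero of a matrix coefficient of $\rho$ is a matrix coefficient of $\pi_\rho$, and so are its translates.
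\end{proof}

\begin{theo}
\label{cuspaut}
Let $\Gamma$ and $W$ be as in theorem C. If $f \in C^0(\Gamma \backslash \calG,\Cp)$, then $f=\sum_{\rho \in \Sigma} f_\rho$, where $\|f_\rho\| \to 0$ and $f_\rho$ lies in the sum of the images of the $\calG$-equivariant maps $W \otimes \pi_\rho \to C^0(\Gamma \backslash \calG,\Cp)$.
\end{theo}

\begin{proof}
The group $G$ acts freely on $\Gamma \backslash \calG$, with finitely many orbits, all of them open. We can therefore assume that $f$ is supported on one orbit, and view it as a function on $G$. If $(w_{kl}(g))$ is the matrix of $g$ on $W$, then
\[ f(g) = \sum_k w_{1k}(g) \cdot \bigl( w_{k1}(g^{-1}) f(g) \bigr). \]
Applying theorem \ref{surj} to each function in parentheses gives $f=\sum_\rho f_\rho$, where $f_\rho \to 0$ and $f_\rho$ is a sum of matrix coefficients of $W \otimes \rho$. Hence $f_\rho$ lies in the sum of the images of the $G$-equivariant maps $W \otimes \rho \to C^0(\Gamma \backslash \calG,\Cp)$. By Frobenius reciprocity, these extend to $\cInd_G^{\calG}(W \otimes \rho) = W \otimes \pi_\rho$.
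\end{proof}

\section{Characterization of analytic boundaries}
\label{bdsec}

This last section contains the proof of theorem D.

\subsection{Separated sequences}
\label{sepsub}

We keep the notation of the introduction. If $f=\sum f_iX^i$ is a bounded holomorphic function on $D$, then $\|f\| = \sup_D |f| = \sup_i |f_i|$, and this norm is multiplicative.

\begin{prop}
\label{sepbd}
If $B=\{b_n\}_{n \geq 1}$ is a separated set with $|b_n| \to 1$ and $\sum \vp(b_n) = +\infty$, then $B$ is an analytic boundary.
\end{prop}

\begin{proof}
Let $M$ bound $s_B$ on $B$, let $f$ be bounded, and take $m \leq n$. Dividing $f$ by $P = \prod_{i=m}^n (X-b_i)$ gives a quotient $g$ with $\|g\| \leq \|f\|$. By Lagrange's formula,
\[ f(0) = P(0)g(0) + \sum_{i=m}^n f(b_i) \prod_{m \leq j \leq n, \ j \neq i} (1-b_i/b_j)^{-1}. \]
We have $|1-b_i/b_j| \geq 1$ if $|b_i| \neq |b_j|$, so each product has absolute value $\leq p^M$. In addition, $P(0) \to 0$ as $n \to +\infty$. Hence $|f(0)| \leq p^M \cdot \sup_{i \geq m} |f(b_i)|$. Applying this to the powers of $f$ removes the factor $p^M$, so that $|f(0)| \leq N(f) := \limsup_i |f(b_i)|$.

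Since $|b_i| \to 1$, we then have $N((f-f(0))/X) \leq N(f)$. By induction, $|f_i| \leq N(f)$ for all $i$.
\end{proof}

\subsection{Extraction of a separated subset}
\label{extrsub}

For $f$ holomorphic on $D$ and $t>0$, let $V(f,t) = \inf_i (\vp(f_i)+ti)$. We use the following result on functions with prescribed zeroes (theorem 1 of \cite{FdM74}; see also prop 1.1.1 of \cite{Ber24}).

\begin{prop}
\label{zeroes}
Let $\{t_k\}_{k \geq 1}$ decrease strictly to $0$, and let $D_k$ be a polynomial with $D_k(0)=1$, all of whose roots have valuation $t_k$. Given $\eta>0$, there is a holomorphic function $f$ on $D$, divisible by every $D_k$, such that $f(0)=1$ and $V(f,t) \geq \sum_k V(D_k,t)-\eta$ for all $t>0$.
\end{prop}

\begin{theo}
\label{thmd}
A set $A=\{a_n\}_{n \geq 1} \subset D$ with $|a_n| \to 1$ is an analytic boundary if and only if it contains a separated subset $B$ such that $\sum_{b \in B} \vp(b)=+\infty$.
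\end{theo}

\begin{proof}
One direction is prop \ref{sepbd}. For the other, let $t_1>t_2>\cdots$ be the valuations of the nonzero elements of $A$, and let $A_k$ be the finite set of elements of valuation $t_k$. Choose a subset $B_k \subset A_k$ that maximizes
\[ \card B_k - \sum_{\{b,b'\} \subset B_k} \vp(1-b/b'), \]
where the sum is over the unordered pairs of distinct elements. Let $B=\cup_k B_k$. Removing a point from $B_k$ does not increase this quantity, so $s_B \leq 1$ on $B$, and $B$ is separated. Adding a point does not increase it either, so $s_B \geq 1$ on $A_k \setminus B_k$. The polynomial $D_k = \prod_{b \in B_k}(1-X/b)$ therefore satisfies $\vp(D_k(z)) \geq 1$ for all $z \in A_k$.

Suppose that $\sum_{b \in B} \vp(b)$ converges, and choose $k_0$ such that $\sum_{k \geq k_0} t_k \cdot \card B_k \leq 1/3$. Let $f$ be given by prop \ref{zeroes}, for $\{D_k\}_{k \geq k_0}$ and $\eta=1/3$. We have $V(f,t) \geq -2/3$ for all $t$, so $f$ is bounded. If $z \in A_k$ with $k \geq k_0$, then since $V(D_k,t_k)=0$, we have
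\[ \vp(f(z)) \geq \vp(D_k(z)) + V(f/D_k,t_k) \geq 1 + V(f,t_k) \geq 1/3. \]
Let $P$ be the monic polynomial whose roots are the finitely many other points of $A$. We have $\|Pf\| = \|f\| \geq 1$ and $|Pf| \leq p^{-1/3}$ on $A$, so $A$ is not an analytic boundary.
\end{proof}

\end{document}
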